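\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\Gal{\mathrm{Gal}}
\def\Hom{\mathrm{Hom}}
\def\I{{\mathcal I}}
\def\HH{{\mathcal H}}
\def\OO{{\mathcal O}}
\def\fl#1{\lfloor #1\rfloor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Semistable reduction and minimal isogenies]
{Semistable reduction over extensions of prime power degree
and minimal isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Silverberg and Zarhin characterized semistable reduction over extensions
of degree $2$, $3$, and $4$ by means of unramified torsion on an isogenous
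abelian variety. We extend their criterion to every prime power degree
prime to the residue characteristic, and find exactly when the isogeny
can be omitted. We determine the optimal degree of the isogeny in every
isogeny class, classify its kernels at prime level, and show that
principal polarizations can be preserved.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives criteria, in terms of unramified torsion, for an abelian
variety to become semistable over a tame extension of any prime power
degree. It also determines the isogenies which these criteria require.

Let $X$ be a $d$-dimensional abelian variety over a field $F$ with a
discrete valuation $v$, and let $n$ be prime to the residue characteristic.
For a subgroup $S$ of the $n$-torsion $X_n$, write $S^{\perp_n}$ for its
annihilator in the $n$-torsion of the dual variety. For $n\ge5$, Silverberg
and Zarhin proved that $X$ is semistable exactly when $S$ and $S^{\perp_n}$
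are both unramified for some $S$ (Theorem 4.5 of \cite{dpp}). For $n=2,3,4$,
put $R=4,3,2$, respectively. By their main result in \cite{degree}
(Theorem 5.5), $X$ is semistable over a totally ramified extension of degree
$R$ exactly when such an $S$ exists on a variety $Y$ isogenous to $X$ over an
unramified extension. They bound the exponent of the kernel by $8$, $9$, $4$,
and by smaller numbers when $d<R$. We know of no later strengthening of that
theorem. We strengthen it in four ways.

First, we treat all prime power degrees. Let $h_n(X)$ be the least length of
a filtration of $X_n$ with unramified quotients, so that the condition on $S$
reads $h_n\le2$. Let $n=\ell^m$, let $q>1$ be a power of the same prime
$\ell$, and let $L/F$ be totally ramified of degree $q$. If
$$m\varphi(q)\le k<m\varphi(\ell q),$$
then $X$ is semistable over $L$ if and only if $h_n(Y)\le k$ for some
isogenous $Y$. No other $k$ has this property. Whatever $q$ is, the kernel
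can be taken to be killed by $\ell^2$, or by $8$ when $n$ is an odd power
of $2$.

Second, we find all $(n,k)$ for which one can always take $Y=X$. Such a $k$
exists if and only if $n\notin\{2,3,4,8\}$. For instance, $X$ is semistable
over a totally ramified extension of degree $2$, $3$, or $4$ if and only if
$h_{16}(X)\le6$, $h_9(X)\le8$, or $h_{16}(X)\le12$, respectively.

Third, and this is the main part of the work, we study the smallest isogeny
$X\to Y$ with $h_n(Y)\le k$. For all $n$ and $k$ as above we find its largest
degree as $X$ varies in any given isogeny class. For prime $n$ we list all
the groups which occur as its kernel in the class. In the three cases of
\cite{degree} we list the kernels which occur in each dimension $d$. All of
them embed in
$$G_d=\bigoplus_{i=0}^{d-1}\bigl(\Z/n^{\,i\bmod R}\Z\bigr)^2,$$
which itself occurs. Thus the optimal bound for the degree is
$n^{d(R-1)-b(R-b)}$, where $b=d\bmod R$. This is at most $8^d$, $9^d$, $4^d$,
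whereas the exponents alone give $8^{2d}$, $9^{2d}$, $4^{2d}$. For general
composite $n$ we do not obtain the full list of kernels.

Fourth, if $X$ is principally polarized, then $Y$ can be chosen principally
polarized with no increase in the general bound for the exponent. In the
cases of \cite{degree}, $S$ can then be chosen maximal isotropic. This gives
a converse, up to isogeny, to Corollary 7.1 of \cite{semistab}.

The implication from $h_n\le k$ to semistability rests on an estimate for
roots of unity from \cite{serrelem}, which was applied to higher cohomology
in \cite{etale}. The lattice which defines the smallest isogeny generalizes
the one in Lemma 4.8 of \cite{degree}. To classify kernels we use one half of
Rosenbrock's theorem from linear systems theory \cite{Rosenbrock}, together
with bases of the kind Rybakov \cite{Rybakov} used to describe the
$\ell$-torsion in an isogeny class over a finite field. Lemma \ref{nilp} is a
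congruence of the type studied by Fleck, Weisman, Wan, and Sun (see
\cite{Sun}); we prove the form we need.

The theorems are stated in \S\ref{mainsect}, in a form which includes the
degrees $R^{t+1}$ of \cite{degree} and allows wild ramification. They are
specialized in \S\ref{appsect}, and \S\ref{exsect} shows that the ranges and
constants are optimal.

\section{Notation and definitions}

Throughout, $F$ is a field with a discrete valuation $v$ of residue
characteristic $p\ge0$. Fix an extension $\bar v$ of $v$ to a separable
closure $F^s$, with inertia group $\I$. For a finite extension
$L\subseteq F^s$ of $F$, put $\I_L=\I\cap\Gal(F^s/L)$. Reduction over $L$
always refers to the restriction of $\bar v$. An isogeny $X\to Y$ is
\emph{unramified} if it is separable and defined over a finite extension $K$
with $\I_K=\I$. The targets of such isogenies form the \emph{isogeny class}
of $X$.

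Fix a prime $\ell\ne p$, and powers $n=\ell^m>1$ and $q>1$ of $\ell$.
Normalize $\ord$ by $\ord\ell=1$, write $a_+=\max(a,0)$, and put
$\kappa=\varphi(q)=q-q/\ell$. Define
$$B(n,q)=\begin{cases}
2q+(m-1)\kappa&\text{if }\ell\nmid m,\\
2q+(m-2)\kappa+\fl{\kappa/\ell}&\text{if $\ell\mid m$ and $\ell>2$},\\
2q+(m-2)\kappa&\text{if $\ell\mid m$ and $\ell=2$},
\end{cases}$$
$$N(n)=\begin{cases}8&\text{if $\ell=2$ and $m$ is odd},\\
\ell^2&\text{otherwise},\end{cases}\qquad
c(n)=\begin{cases}3&\text{if }n=2,\\
1+3/\ell&\text{if $\ell\nmid m$ and $n\ne2$},\\
4/\ell&\text{if }\ell\mid m.\end{cases}$$
If $\ell=2$ and $m$ is odd then $B(n,q)=(m+3)\kappa$. In all other cases
$B(n,q)\le(m+2)\kappa$, with equality when $n=3$ or $4$. Hence
$B(n,q)<\ell m\kappa$ if and only if $n\notin\{2,3,4,8\}$.

We also fix an open normal subgroup $\HH$ of $\I$. The introduction describes
the case $\HH=\I$.

\begin{defn}
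Let $h_n(X)$ be the least $k$ for which there are subgroups
$$0=S_0\subseteq S_1\subseteq\dots\subseteq S_k=X_n$$
with $(\sigma-1)S_i\subseteq S_{i-1}$ for all $\sigma\in\HH$ and
$1\le i\le k$. If there is no such chain, let $h_n(X)=\infty$.
\end{defn}

The Weil pairing identifies $X_n/S$ with
$\Hom(S^{\perp_n},\boldsymbol\mu_n)$. So $h_n(X)\le2$ if and only if $\HH$
acts trivially on $S$ and on $S^{\perp_n}$ for some $S$, and then
$S=X_n^{\HH}$ will do.

\section{Preliminaries}

\begin{thm}[Grothendieck; see \S3 and \S4.1 of \cite{SGA}]
\label{galcrit}
Suppose $X$ is an abelian variety over $F$. The elements of $\I$ which act
unipotently on $V_\ell(X)$ form an open normal subgroup $\I_X$, and each of
them satisfies $(\sigma-1)^2=0$ on $V_\ell(X)$. The variety $X$ is semistable
over $L$ if and only if $\I_L\subseteq\I_X$.
\end{thm}

\begin{rem}
\label{tame}
The group $\I$ has a normal pro-$p$ subgroup (trivial if $p=0$) with quotient
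$\prod_{\ell'\ne p}\Z_{\ell'}$. Therefore the maximal pro-$\ell$ quotient of
$\HH$ is $\Z_\ell$, and $\HH$ has exactly one open subgroup of index $q$. Fix
$\tau\in\HH$ mapping to a generator of that quotient. If $L/F$ is totally
ramified of degree prime to $p$, then $\I/\I_L$ is cyclic of order $[L:F]$
(Remark 4.1 of \cite{degree}).
\end{rem}

\begin{rem}
\label{lattices}
An $\I$-stable lattice $U\supseteq T_\ell(X)$ in $V_\ell(X)$ defines an
unramified isogeny $X\to Y$ with kernel $U/T_\ell(X)$ and with $T_\ell(Y)=U$.
After scaling, every $\I$-stable lattice is thus the Tate module of a member
of the isogeny class of $X$.
\end{rem}

\begin{lem}
\label{gamma}
Suppose $\I_L$ is the subgroup of index $q$ in $\HH$. Suppose either that $X$
is semistable over $L$, or that $h_n$ is finite for some member of its
isogeny class. Then $\HH$ acts on $V_\ell(X)$ through a pro-$\ell$ group.
Moreover, if $\gamma$ denotes the action of $\tau$, then:
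\begin{enumerate}
\item[(a)] the eigenvalues of $\gamma$ are roots of unity of $\ell$-power order;
\item[(b)] $X$ is semistable over $L$ if and only if they are all $q$-th roots
of unity, and in that case $(\gamma^q-1)^2=0$;
\item[(c)] for $Y$ in the isogeny class, $h_n(Y)\le k$ if and only if
$(\gamma-1)^kT_\ell(Y)\subseteq nT_\ell(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case the image of $\I_L$ consists of unipotent elements, so it
is pro-$\ell$. In the second case $\HH$ acts on some $Y_n$ through an
$\ell$-group, and the kernel of reduction modulo $n$ is pro-$\ell$. In both
cases the image of $\HH$ is pro-$\ell$. So the images of $\HH$ and $\I_L$ are
topologically generated by $\gamma$ and $\gamma^q$. This gives (c), and
Theorem \ref{galcrit} gives (a) and (b).
\end{proof}

\section{Lemmas}
\label{lemsect}

In this section $x$ is a variable, $y=x-1$, and $k\ge m\kappa$. For a monic
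divisor $f$ of $(x^q-1)^2$, put
$$\Lambda_f=\Z_\ell[x]/(f),\qquad
\Lambda'_f=\Lambda_f[y^k/n]\subseteq\Q_\ell[x]/(f),\qquad
\delta(f)=[\Lambda'_f:\Lambda_f].$$
A root of unity $\zeta$ of order $\ell^j>1$ has
$\ord(\zeta-1)=1/\varphi(\ell^j)$. Hence $y^k/n$ is integral over $\Z_\ell$,
and $\delta(f)$ is finite.

\begin{lem}
\label{nilp}
We have $y^j=0$ in $(\Z/n\Z)[x]/(x^q-1)^2$ if and only if $j\ge B(n,q)$.
\end{lem}

\begin{proof}
Put $t=1/y$. Then $x^q-1=y^q(1+\ell G)$, where
$G=\sum_{i=1}^{q-1}\ell^{-1}\binom qi t^i\in\Z[t]$. In $(\Z/n\Z)[y,t]$ we have
$$(x^q-1)^{-2}=t^{2q}\sum_{a=0}^{m-1}(a+1)(-\ell G)^a.$$
Now $(x^q-1)^2$ divides $y^j$ in $(\Z/n\Z)[y]$ exactly when $j$ is at least
the degree in $t$ of this expression. We compute that degree.

Let $\theta=\fl{\kappa/\ell}$. We have $\ord\binom qi=\ord q-\ord i$. So if
the coefficient of $t^i$ in $G$ has valuation $b$, then
$i\le q-q/\ell^{b+1}\le\kappa+b\theta$. Therefore the $a$-th summand has
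degree at most
\begin{equation}
\label{degbound}
a\kappa+\bigl(m-1-a-\ord(a+1)\bigr)\theta.
\end{equation}
Write $G=G_0+\ell G_1$, where $G_0$ consists of the terms of degree at most
$\kappa$. The coefficient of $t^\kappa$ is prime to $\ell$. If $q=\ell$ then
$G_1=0$ and $\theta=0$. Otherwise $G_1$ has degree $\kappa+\theta$ modulo
$\ell$.

If $\ell\nmid m$, the summand with $a=m-1$ has degree $(m-1)\kappa$, and the
others have smaller degree. If $\ell\mid m$, that summand vanishes. For
$a\le m-3$ the number \eqref{degbound} is then less than $(m-2)\kappa$; when
$\ell=2$ and $a=m-3$, this uses that $a+1$ is even. The summand with $a=m-2$
has the degree of $G^{m-2}$ modulo $\ell^2$. If $\ell=2$, then
$G^{m-2}\equiv G_0^{m-2}\pmod 4$, of degree $(m-2)\kappa$. If $\ell>2$, then
$$G^{m-2}\equiv G_0^{m-2}+(m-2)\ell G_0^{m-3}G_1\pmod{\ell^2},$$
of degree $(m-2)\kappa+\theta$.
\end{proof}

\begin{lem}
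\label{basis}
Suppose $n=\ell$. Write $f=y^D+b_1y^{D-1}+\dots+b_D$, and put
$w_j=y^j+b_1y^{j-1}+\dots+b_j$. Then $\ord b_i\ge i/k$, and the elements
$\ell^{-\fl{j/k}}w_j$ with $0\le j<D$ form a basis of $\Lambda'_f$. In
particular,
$$\Lambda'_f/\Lambda_f\cong\bigoplus_{0\le j<D}\Z/\ell^{\fl{j/k}}\Z.$$
\end{lem}

\begin{proof}
As a polynomial in $y$, $f$ has roots of valuation at least $1/k$, so
$\ord b_i\ge i/k$. Since $\ord b_i$ is an integer or $\infty$, we get
$\ord b_i\ge\fl{j/k}-\fl{(j-i)/k}$ for all $j$. The ring $\Lambda'_f$ is
spanned by the elements $\ell^{-\fl{j/k}}y^j$ for $j\ge0$. The inequality and
the relation $y^{j-D}f=0$ show that those with $j\ge D$ are redundant. The
inequality also shows that the remaining ones are related to the
$\ell^{-\fl{j/k}}w_j$ by an integral unitriangular matrix.
\end{proof}

\begin{lem}
\label{delta}
The group $\Lambda'_f/\Lambda_f$ is killed by $N(n)$, and by $\ell$ if $f$ is
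squarefree. Further, $\ord\delta(f)\le\frac12c(n)\deg f$. If $k=m\kappa$ and
$f=(x^q-1)^2$, then the exponent is $N(n)$ and $\ord\delta(f)=c(n)q$.
\end{lem}

\begin{proof}
Increasing $k$ shrinks $\Lambda'_f$, so assume $k=m\kappa$. For $m=1$ we use
Lemma \ref{basis}. We have $\fl{(q-1)/\kappa}=1$, while $\fl{(2q-1)/\kappa}$
is $3$ for $\ell=2$ and $2$ otherwise. The mean of $\fl{j/\kappa}$ over
$0\le j<D$ is nondecreasing in $D$, and equals $c(\ell)/2$ for $D=2q$. This
proves the case $m=1$.

Suppose $m\ge2$, and put $\lambda=(y^\kappa/\ell)^m$. Let $\Phi$ be the $q$-th
cyclotomic polynomial and let $u=x^{q/\ell}-1$. Write $f=\Phi^\epsilon g$ with
$0\le\epsilon\le2$ and $g\mid u^2$. The values of $\lambda$ are units at the
roots of $\Phi$ and nonunits at the roots of $u$. So $\lambda^{j!}$ converges
to the idempotent which separates the two factors, and
$\Lambda'_f=\Lambda'_{\Phi^\epsilon}\times\Lambda'_g$.

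We have $\Lambda'_g=\Lambda_g$. For $q=\ell$ this holds because $g\mid y^2$.
For $q>\ell$ it follows from Lemma \ref{nilp}, since
$B(n,q/\ell)\le2m\varphi(q/\ell)\le k$.

Next, $y^\kappa=\Phi+\ell\omega$ with $\omega\in\Z[x]$ and $\omega(1)=-1$.
Thus $\omega$ is a unit of $\Lambda_{\Phi^\epsilon}$, and
$$\lambda\equiv\omega^m+m\omega^{m-1}\Phi/\ell\pmod{\Phi^2}.$$
So $\delta(\Phi^\epsilon)=\ell^\kappa$ if $\epsilon=2$ and $\ell\nmid m$, and
$\delta(\Phi^\epsilon)=1$ otherwise. Finally,
\begin{equation}
\label{glue}
(\Lambda_{\Phi^\epsilon}\times\Lambda_g)/\Lambda_f\cong
\Z_\ell[x]/(\Phi^\epsilon,g),
\end{equation}
which has order $\ell^{\epsilon\deg g}$ because $\Phi$ takes the value $\ell$
at each root of $u$. Hence
\begin{equation}
\label{deltaformula}
\ord\delta(f)=\begin{cases}
2\deg g+\kappa&\text{if $\epsilon=2$ and $\ell\nmid m$},\\
\epsilon\deg g&\text{otherwise}.\end{cases}
\end{equation}
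The ratio of this number to $\deg f=\epsilon\kappa+\deg g$ is largest for
$\epsilon=2$ and $g=u^2$, where it equals $c(n)/2$.

The ring $\Lambda'_f$ is contained in $\Lambda_f[y^\kappa/\ell]$. So the
bounds for the exponent follow from the case $m=1$, except for the bound $4$
when $\ell=2$ and $m$ is even. From $\Phi=\sum_{i<\ell}(1+u)^i$ we get
$\Phi^2\equiv\ell^2(1+(\ell-1)u)\pmod{u^2}$. Thus \eqref{glue} is a quotient
of $(\Z/\ell^2\Z)[x]/(u^2)$, and is equal to it when $f=(x^q-1)^2$. This gives
the remaining bound, and shows that the exponent for this $f$ is at least
$\ell^2$. If $\ell=2$ and $m$ is odd, then $4\lambda^3\notin\Lambda_f$ for
this $f$, by Lemma \ref{nilp} and the inequality
$B(2^{3m-2},q)=(3m+1)\kappa>3k$.
\end{proof}

For the rest of this section, $V$ is a $\Q_\ell[x]$-module of finite dimension
killed by $(x^q-1)^2$. Write
$$V\cong\bigoplus_i\Q_\ell[x]/(f_i),\qquad f_{i+1}\mid f_i,\qquad d_i=\deg f_i,$$
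with $f_i$ monic, and $f_i=1$ for large $i$. For an $x$-stable lattice $T$ in
$V$, put
$$T'=\Z_\ell[x,y^k/n]\,T,\qquad C(T)=T'/T.$$

\begin{lem}
\label{extremal}
For every $T$ we have $\#C(T)\le\prod_i\delta(f_i)$. Equality holds for
$T=\bigoplus_i\Lambda_{f_i}$.
\end{lem}

\begin{proof}
The second statement is clear. For the first, we exhibit $T$ as a
specialization of a lattice of that shape. Choose
$g_1,\dots,g_h\in\Q_\ell[x]$ whose images span $\Lambda'_{f_1}$ over
$\Z_\ell$. For a square matrix $A$ over a valued extension of $\Q_\ell$, let
$\beta(A)$ be minus the least valuation of a maximal minor of
$(g_1(A)\mid\dots\mid g_h(A))$. It is invariant under integral changes of
basis. If $A$ is the matrix of $x$ on $T$, then $\beta(A)=\ord\#C(T)$.

Extend scalars to $\OO=\Z_\ell[\zeta_q]$. Form a flag by taking the
eigenvalues $\alpha$ of $x$ one after another, and adding successively
$\ker(x-\alpha)$, $\ker(x-\alpha)^2$, and so on. In a basis of $T\otimes\OO$
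adapted to this flag, $A$ is block upper triangular with scalar diagonal
blocks. Moreover, $f_i$ is the product of the $x-\alpha$ over the diagonal
blocks of size at least $i$.

Let $\tilde A$ have the same diagonal blocks, and independent variables as
the entries above them. Give the field of rational functions in these
variables the Gauss valuation, with valuation ring $\tilde\OO$. Specializing
the variables in $\OO$ cannot lower the valuation of a polynomial, so
$\beta(A)\le\beta(\tilde A)$.

The invariant factors of $\tilde A$ are again the $f_i$. Indeed,
$\dim\ker(\tilde A-\alpha)^j\le\dim\ker(A-\alpha)^j$ by specialization. The
reverse inequality holds because the first $j$ blocks belonging to $\alpha$
define a subquotient killed by $(\tilde A-\alpha)^j$.

Let $e_i$ be the $i$-th basis vector in the last block of size at least $i$.
We claim that the vectors $\tilde A^je_i$, for $0\le j<d_i$, form a basis over
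$\tilde\OO$. It suffices to find one specialization in $\OO$ at which their
determinant is a unit. Take the one in which, for each block with scalar
$\alpha$ and each $i$, the operator $x-\alpha$ sends the $i$-th vector of the
block to the $i$-th vector of the nearest earlier block of size at least $i$,
or to $0$ if there is none. Then the determinant is $\pm1$.

So $e_1$ generates a copy of $\Gamma=\tilde\OO[x]/(f_1)$ which is a direct
summand over $\tilde\OO$. Since
$\Gamma\cong\Hom_{\tilde\OO}(\Gamma,\tilde\OO)$ as a $\Gamma$-module, we have
$\Hom_\Gamma(-,\Gamma)\cong\Hom_{\tilde\OO}(-,\tilde\OO)$, and this copy is
also a direct summand over $\Gamma$. The quotient has invariant factors
$f_2,f_3,\dots$ and has as a basis the images of the $\tilde A^je_i$ with
$i\ge2$. By induction, the module defined by $\tilde A$ is
$\bigoplus_i\tilde\OO[x]/(f_i)$. Therefore
$\beta(\tilde A)=\sum_i\ord\delta(f_i)$.
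\end{proof}

The next lemma adapts the necessity part of Rosenbrock's theorem to lattices.

\begin{lem}
\label{rosen}
Suppose $U$ is a free module of finite rank over a discrete valuation ring
with uniformizer $\pi$, and $z$ is an endomorphism of $U$ whose invariant
factors over the fraction field have degrees $d_1\ge d_2\ge\cdots$. Suppose a
subspace $P$ generates $U/\pi U$ under $z$. Then for all $b\ge1$,
$$\codim(P+zP+\dots+z^{b-1}P)\le\sum_i(d_i-b)_+.$$
\end{lem}

\begin{proof}
Let $e_1,\dots,e_h$ be a basis of $P$. From the list
$e_1,\dots,e_h,ze_1,\dots,ze_h,\dots$, discard each vector which depends on
its predecessors. If $z^je_i$ is discarded, so is $z^{j+1}e_i$. We are left
with a basis $\{z^je_i:0\le j<k_i\}$, and the codimension in question is
$\sum_i(k_i-b)_+$. Lifting the $e_i$ gives a basis of $U$ of the same form.
Over the fraction field, a submodule generated by $\nu$ elements has
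dimension at most $d_1+\dots+d_\nu$. So any $\nu$ of the $k_i$ have sum at
most $d_1+\dots+d_\nu$. Apply this to those $k_i$ which exceed $b$.
\end{proof}

\begin{thm}
\label{classify}
Suppose $n=\ell$, and $C$ is a finite abelian $\ell$-group. Put
$\rho_0=\dim V$, and $\rho_s=\dim_{\F_\ell}(\ell^{s-1}C/\ell^sC)$ for
$s\ge1$. There is an $x$-stable lattice $T$ in $V$ with $C(T)\cong C$ if and
only if
\begin{equation}
\label{star}
\rho_s\le\sum_{1\le i\le(\rho_{s-1}-\rho_s)/k}(d_i-ks)_+
\qquad\text{for all }s\ge1.
\end{equation}
\end{thm}

\begin{proof}
Suppose $C=C(T)$. Let $\OO=\Z_\ell[\pi]$ with $\pi^k=\ell$, and put
$$z=y/\pi,\qquad\tilde T=T\otimes\OO,\qquad U=\OO[z]\tilde T.$$
The eigenvalues of $z$ are integral, so $U$ is a lattice. It is the direct
sum of its intersections with the summands of
$V\otimes\OO=\bigoplus_{0\le a<k}\pi^aV$, and
$$U\cap V=\sum_j\ell^{-\fl{j/k}}y^jT=T'.$$
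Choose a basis $(u_i)$ of $U$ and integers $a_i\ge0$ such that
$(\pi^{a_i}u_i)$ is a basis of $\tilde T$. The groups $\tilde T\cap\ell^sU$
and $T\cap\ell^sT'$ have the same image in $\tilde T/\pi\tilde T=T/\ell T$.
Comparing dimensions gives $\rho_s=\#\{i:a_i\ge ks\}$ for $s\ge0$.

For $j\ge-1$, let $P_j$ be the image of $U\cap\pi^{-j}\tilde T$ in $U/\pi U$.
It is spanned by the $u_i$ with $a_i\le j$. Thus $\codim P_{ks-1}=\rho_s$.
Also $zP_j\subseteq P_{j+1}$, and $P_0$ generates $U/\pi U$ under $z$.

Fix $s\ge1$. There is a $j$ with $k(s-1)\le j<ks$ such that
$\nu=\dim P_j/P_{j-1}$ is at most $(\rho_{s-1}-\rho_s)/k$. Put
$Q_0=P_{j-1}$ and $Q_{i+1}=Q_i+z^iP_j$. Then $z^i$ maps $P_j/P_{j-1}$ onto
$Q_{i+1}/Q_i$, so the latter has dimension at most $\nu$. Further,
$$P_0+zP_0+\dots+z^{j+i-1}P_0\subseteq Q_i\subseteq P_{j+i-1}.$$
Let $b=\max(ks,d_{\nu+1})$. By Lemma \ref{rosen},
\begin{align*}
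\rho_s\le\codim Q_{ks-j}&\le(b-ks)\nu+\codim Q_{b-j}\\
&\le(b-ks)\nu+\sum_i(d_i-b)_+=\sum_{i\le\nu}(d_i-ks)_+.
\end{align*}
This proves \eqref{star}.

Conversely, suppose \eqref{star} holds. Order the pairs $(i,j)$ with
$0\le j<d_i$ lexicographically. For $s\ge0$, let $\Delta_s$ consist of the
first $\rho_s$ pairs among those with $j\ge ks$. There are enough of them by
\eqref{star}, and $\Delta_0$ contains every pair. Suppose $s\ge1$ and
$(\nu,j_0)$ is the last element of $\Delta_s$. Then
$k\nu\le\rho_{s-1}-\rho_s$, by \eqref{star}. Among the pairs with
$j\ge k(s-1)$, this element has position $\rho_s+k\nu\le\rho_{s-1}$. So
$\Delta_{s-1}$ contains every pair $(i,j)\le(\nu,j_0)$ with $j\ge k(s-1)$. In
particular $\Delta_s\subseteq\Delta_{s-1}$. Moreover, if $j\ge0$ and
$(i,j+1)\in\Delta_s$, then either $(i,j)\in\Delta_s$, or else $j+1=ks$ and
$(i,j)\in\Delta_{s-1}$.

Let $c_{ij}$ be the largest $s$ with $(i,j)\in\Delta_s$, and put
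$a_{ij}=\fl{j/k}-c_{ij}$. By what we have just shown,
$$C\cong\bigoplus_{i,j}\Z/\ell^{c_{ij}}\Z\qquad\text{and}\qquad
0=a_{i0}\le a_{i1}\le a_{i2}\le\cdots.$$
Use the notation of Lemma \ref{basis} for $f=f_i$, and let $T_i$ be the span
of the $\ell^{-a_{ij}}w_j$ for $0\le j<d_i$. It is $x$-stable, since
$yw_j=w_{j+1}-b_{j+1}w_0$, $w_{d_i}=0$, and $\ord b_{j+1}\ge a_{ij}$. As
$\Lambda_{f_i}\subseteq T_i\subseteq\Lambda'_{f_i}$, we have
$T_i'=\Lambda'_{f_i}$. Hence $C(T_i)\cong\bigoplus_j\Z/\ell^{c_{ij}}\Z$, and
we take $T=\bigoplus_iT_i$.
\end{proof}

\section{Semistable reduction}
\label{mainsect}

In this section $X$ is a $d$-dimensional abelian variety over $F$, and $L$ is
a finite separable extension of $F$ such that $\I_L$ is the subgroup of index
$q$ in $\HH$. We assume that
$$m\kappa\le k<\ell m\kappa.$$
The setting of Theorem 5.5 of \cite{degree} is the case where
$n\in\{2,3,4\}$, $q=R$, $k=2=m\kappa$, and $[\I:\HH]=R^t$.

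\begin{thm}
\label{criterion}
The following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is semistable over $L$,
\item[(ii)] there is an unramified isogeny $X\to Y$ with $h_n(Y)\le k$.
\end{enumerate}
If $k\ge B(n,q)$, they are also equivalent to:
\begin{enumerate}
\item[(iii)] $h_n(X)\le k$.
\end{enumerate}
When {\rm(i)} holds, there is an isogeny $\psi_X$ as in {\rm(ii)} through which
all the others factor. If $F$ is henselian and $\HH$ is normal in
$\Gal(F^s/F)$, then $\psi_X$ is defined over $F$.
\end{thm}

\begin{proof}
Lemma \ref{gamma} applies under each of the three conditions. Assume (ii), and
let $\zeta$ be an eigenvalue of $\gamma$ of order $\ell^j>1$. Then
$(\zeta-1)^k/n$ is an eigenvalue of an endomorphism of $T_\ell(Y)$, so
\begin{equation}
\label{lower}
k\ge m\varphi(\ell^j).
\end{equation}
Since $k<m\varphi(\ell q)$, we get $\ell^j\le q$, which gives (i).

Assume (i). Then $(\gamma^q-1)^2=0$, so \S\ref{lemsect} applies to
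$V=V_\ell(X)$ and $T=T_\ell(X)$, with $x$ acting as $\gamma$. The lattice $T'$
is the smallest $\HH$-stable lattice $U\supseteq T$ such that $U/nU$ has a
filtration of length $k$ with trivial action of $\HH$ on the quotients. By
this description, $T'$ is stable under the normalizer of $\HH$ in
$\Gal(F^s/F)$, which contains $\I$. Let $\psi_X$ be the isogeny with kernel
$C(T)$. It has all the stated properties.

Finally, (i) gives $h_n(X)\le B(n,q)$ by Lemma \ref{nilp}, and (iii) trivially
implies (ii).
\end{proof}

We call $\psi_X$ the \emph{minimal isogeny} of $X$.

\begin{thm}
\label{kernel}
Suppose $X$ is semistable over $L$. Let $f_1,f_2,\dots$ be the invariant
factors of $\tau$ on $V_\ell(X)$, of degrees $d_1\ge d_2\ge\cdots$.
\begin{enumerate}
\item[(a)] The kernel of $\psi_X$ is killed by $N(n)$, and by $\ell$ if $X$ has
potentially good reduction.
\item[(b)] We have $\deg\psi_X\le\prod_i\delta(f_i)\le\ell^{c(n)d}$. If
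$\HH=\I$, then $\deg\psi_Z=\prod_i\delta(f_i)$ for some $Z$ in the isogeny
class of $X$.
\item[(c)] Suppose $n=\ell$. Then $\ker\psi_X$ satisfies \eqref{star}, with
$\rho_0=2d$. If $\HH=\I$, then every finite abelian $\ell$-group which
satisfies \eqref{star} is isomorphic to $\ker\psi_Z$ for some $Z$ in the
isogeny class of $X$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $T'=\Lambda'_{f_1}T$. If the reduction is potentially good, then
$\gamma$ has finite order and $f_1$ is squarefree. So (a) follows from Lemma
\ref{delta}. If $\HH=\I$, then every $\gamma$-stable lattice is $\I$-stable
and is covered by Remark \ref{lattices}. Thus (b) follows from Lemmas
\ref{delta} and \ref{extremal}, and (c) from Theorem \ref{classify}.
\end{proof}

The numbers $\delta(f_i)$ are given explicitly by Lemma \ref{basis} when
$m=1$, and by \eqref{deltaformula} when $m\ge2$ and $k=m\kappa$.

\begin{thm}
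\label{polar}
Suppose $[\I:\HH]$ is a power of $\ell$ (possibly $1$), and $\mu$ is a
polarization on $X$ of degree prime to $\ell$. Put $N=N(n)$. Then $X$ is
semistable over $L$ if and only if there is an $\I$-stable subgroup $C$ of
$X_N$, maximal isotropic with respect to $\mu$, such that $h_n(X/C)\le k$. For
such a $C$, the polarization $N\mu$ descends to a polarization on $X/C$ of
degree $\deg\mu$.
\end{thm}

\begin{proof}
The condition is sufficient by Theorem \ref{criterion}. Suppose $X$ is
semistable over $L$. The polarization gives a perfect $\I$-invariant
alternating form $\langle\ ,\ \rangle$ on $T=T_\ell(X)$. The image of $\I$ is
pro-$\ell$, so it has a topological generator $\gamma_0$, and it lies in
$\Z_\ell[\gamma_0]$. Put $\lambda=(\gamma-1)^k/n$ and
$A=\Z_\ell[\gamma_0,\lambda]$. Then $A$ is a finite commutative
$\Z_\ell$-algebra, and $AT=T'$. The eigenvalues of elements of $A$ lie in
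$\Q_\ell(\boldsymbol\mu_{\ell^\infty})$, which is totally ramified over
$\Q_\ell$. Hence every residue field of $A$ is $\F_\ell$.

The adjoints of $\gamma_0$ and $\lambda$ are $\gamma_0^{-1}$ and
$(-\gamma)^{-k}\lambda$, which lie in $A$. Therefore, by Theorem \ref{kernel}a,
$$N\langle T',T'\rangle=\langle NT',T\rangle\subseteq\Z_\ell.$$
For a lattice $U$, write $U^\vee$ for its dual with respect to
$N\langle\ ,\ \rangle$. Choose $U$ maximal among the $A$-stable lattices with
$T'\subseteq U\subseteq U^\vee$. Then $U^\vee$ is also $A$-stable. If
$U^\vee\ne U$, a simple $A$-submodule of $U^\vee/U$ has order $\ell$, so it has
the form $(U+\Z_\ell w)/U$. Since $\langle w,w\rangle=0$, the lattice
$U+\Z_\ell w$ is contained in its dual, contrary to maximality.

So $T\subseteq U=U^\vee\subseteq N^{-1}T$, and $C=U/T$ is a maximal isotropic
subgroup of $X_N$. As $U$ is $A$-stable, $C$ is $\I$-stable and
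$h_n(X/C)\le k$. A polarization descends along any isotropic subgroup of its
kernel (\S23 of \cite{Mumford}). The statement on degrees follows from
$\#C=N^d$.
\end{proof}

\section{Applications and refinements}
\label{appsect}

In the first two corollaries $n=2$, $3$, or $4$, respectively, $q=R=4$, $3$,
or $2$, and $k=2$.

\begin{cor}
\label{small}
Suppose $d\ge1$, and $C$ is a finite abelian $\ell$-group. Define $\rho_s$ as
in Theorem \ref{classify}, with $\rho_0=2d$. Then $C$ is the kernel of the
minimal isogeny of some $d$-dimensional abelian variety, over some $F$, if and
only if:
\begin{enumerate}
\item[(a)] for $n=2$ or $3$, we have
$\rho_s\le2(R-s)_+\fl{(\rho_{s-1}-\rho_s)/2}$ for all $s\ge1$;
\item[(b)] for $n=4$, the group $C$ embeds in $(\Z/4\Z)^{2\fl{d/2}}$.
\end{enumerate}
All these groups occur with $\HH=\I$. They all embed in $G_d$, and $G_d$ is one
of them. In particular, if $b=d\bmod R$, then
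$$\deg\psi_X\quad\text{divides}\quad n^{d(R-1)-b(R-b)},$$
and equality occurs in every dimension.
\end{cor}

\begin{proof}
Write $d=aR+b$. By Example \ref{twists} there is a $d$-dimensional variety
$X_0$, with $\HH=\I$, whose invariant factors are $(x^R-1)^2$, taken $a$
times, and one more of degree $2b$.

Suppose $n=2$ or $3$. Since $d_i\le2R$, condition \eqref{star} implies (a).
Conversely, assume (a). The numbers $\rho_s$ attached to $G_d$ are
$$\sigma_s=2a(R-s)_++2(b-s)_+.$$
We show by induction on $s$ that $\rho_s\le\sigma_s$ and that \eqref{star}
holds for $X_0$. We have $\rho_0=\sigma_0$. Let
$\nu=\fl{(\rho_{s-1}-\rho_s)/2}$, which is nonnegative. If $\nu\le a$, then
the $s$-th inequalities in (a) and \eqref{star} coincide, and they give
$\rho_s\le\sigma_s$. If $\nu>a$, then
$\rho_s\le\sigma_{s-1}-2(a+1)\le\sigma_s$, and this is the $s$-th inequality
in \eqref{star}. So $C$ embeds in $G_d$, and $C$ occurs by Theorem
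\ref{kernel}c. By Lemma \ref{basis}, the lattice $\bigoplus_i\Lambda_{f_i}$
in $V_\ell(X_0)$ gives $G_d$.

Suppose $n=4$, and let $f=(x^2-1)^2$. The proof of Lemma \ref{delta} shows
that $\Lambda'_f=\Lambda_{(x+1)^2}\times\Lambda_{(x-1)^2}$. So $T'$ is the
direct sum of the projections of $T$ to the two generalized eigenspaces of
$\gamma$, and $C(T)$ is a quotient of each projection. Both ranks are even,
because $\gamma$ preserves a symplectic form and so has determinant $1$. Hence
$C(T)$ has at most $2\fl{d/2}$ generators, and it is killed by $4$.
Conversely, $\Lambda'_f/\Lambda_f\cong(\Z/4\Z)[y]/(y^2)$, and each quotient
module of this is $C(T)$ for a lattice $T$ between $\Lambda_f$ and
$\Lambda'_f$. The ideals $(0)$, $(2y)$, $(y)$, $(2)$, $(2,y)$, $(1)$ yield
all subgroups of $(\Z/4\Z)^2$, up to isomorphism. Direct sums of such lattices
in $V_2(X_0)$ give all the groups in (b).
\end{proof}

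\begin{cor}
Suppose $X$ is principally polarized, and $L/F$ is totally ramified of degree
$R$. Then $X$ is semistable over $L$ if and only if there is an $\I$-stable
maximal isotropic subgroup $C$ of $X_8$, $X_9$, or $X_4$, respectively, with
the following property: on the principally polarized variety $Y=X/C$, some
maximal isotropic subgroup of $Y_n$ is fixed pointwise by $\I$.
\end{cor}

\begin{proof}
Take $\HH=\I$. By Theorem \ref{polar}, it suffices to see that the property is
equivalent to $h_n(Y)\le2$ (compare Theorem 4.6 of \cite{dpp}). A maximal
isotropic subgroup is its own annihilator, which gives one direction. If
$(\gamma-1)^2Y_n=0$, then $(\gamma-1)Y_n$ lies in its annihilator $Y_n^\I$.
Any maximal isotropic subgroup which contains $(\gamma-1)Y_n$ then lies in
$Y_n^\I$.
\end{proof}

\begin{cor}
Suppose $\HH=\I$, and $L/F$ is totally ramified of degree $q$. Then $X$ is
semistable over $L$ if and only if
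$$h_{16}(X)\le3q\ \ (\ell=2),\qquad h_9(X)\le8q/3\ \ (\ell=3),\qquad
h_\ell(X)\le2q\ \ (\ell\ge5).$$
\end{cor}

\begin{proof}
Take $k=B(n,q)$ in Theorem \ref{criterion}.
\end{proof}

The next result describes $\I_X$, and hence all extensions over which $X$ is
semistable, with no assumption on the ramification.

\begin{cor}
Suppose $X$ is a nonzero abelian variety over $F$, and $\HH$ is the kernel of
the action of $\I$ on the semisimplification of $X_\ell$. Then $\I_X$ is a
subgroup of $\HH$ of $\ell$-power index. The minimum of $h_n$ on the isogeny
class of $X$ is $1$ if $\I_X=\HH$, and $m\varphi([\HH:\I_X])$ otherwise. For
$n\ge3$, this minimum and $\HH$ determine $\I_X$.
\end{cor}

\begin{proof}
The normal subgroup $\I_X$ has pro-$\ell$ image, so it acts trivially on the
simple subquotients of $X_\ell$. Thus $\I_X\subseteq\HH$. The image of $\HH$
is also pro-$\ell$, so the index is a power of $\ell$. If it is $q>1$, then
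$\gamma$ has an eigenvalue of order $q$, and we apply \eqref{lower} and
Theorem \ref{criterion}. If it is $1$, then $(\gamma-1)^2=0$, and the
$\I$-stable lattice $T+n^{-1}(\gamma-1)T$ gives $h_n=1$. For $n\ge3$ the
possible minima are distinct, so Remark \ref{tame} gives the last statement.
\end{proof}

\section{Examples}
\label{exsect}

Here $\HH=\I$. Except in the last example, $F$ is any henselian discretely
valued field with separably closed residue field of characteristic
$p\ne\ell$, and $L$ is its extension of degree $q$.

\begin{ex}
\label{twists}
Let $g\in\Z[x]$ be a monic divisor of $x^{\ell q}-1$, and let $E$ be an
elliptic curve over $F$. Let $\Gal(F^s/F)$ act on $\Z[x]/(g)$ through its
cyclic quotient of order $\ell q$, with $\tau$ acting as $x$. Write $E_g$ for
the corresponding twist of $E^{\deg g}$. Then
$T_\ell(E_g)=T_\ell(E)\otimes\Z[x]/(g)$. If $E$ has good reduction, this is
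$\Lambda_g^2$. If $E$ has multiplicative reduction, then
$V_\ell(E_g)\cong\Q_\ell[x]/(g^2)$.

For $R=2,3,4$, the polynomial $x^R-1$ has a monic divisor $g$ of each degree
$b<R$. With $E$ multiplicative, $X_0=(E_{x^R-1})^a\times E_g$ is the variety
used in Corollary \ref{small}.
\end{ex}

\begin{ex}
\label{weil}
Let $E'$ be an elliptic curve over $L$ with multiplicative reduction whose
minimal discriminant is a uniformizer. Then $\tau^q$ acts unipotently on
$T_\ell(E')$, and nontrivially modulo $\ell$. Let $W$ be the Weil restriction
of $E'$ to $F$. It is principally polarized of dimension $q$, and its Tate
module is induced from that of $E'$. So
$$T_\ell(W)\cong\Z_\ell[x]/(x^q-1)^2.$$
Take $k=m\kappa$. By Lemma \ref{delta}, the minimal isogeny of $W^a$ has degree
$\ell^{c(n)aq}$, and its kernel has exponent $N(n)$. Hence the constants
$N(n)$ and $c(n)$ in Theorems \ref{kernel} and \ref{polar} are optimal for
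every $n$ and $q$.
\end{ex}

\begin{ex}
The variety $W$ is semistable over $L$. By Lemma \ref{nilp} we have
$h_n(W)=B(n,q)$, and by \eqref{lower} we have $h_n\ge m\kappa$ on its whole
isogeny class. Now let $g$ be the $\ell q$-th cyclotomic polynomial, and let
$E$ have good reduction. Then $E_g$ is not semistable over $L$, and
$h_n(E_g)=\ell m\kappa$ since its Tate module is $\Z_\ell[\zeta_{\ell q}]^2$.

Thus, in Theorem \ref{criterion}, conditions (i) and (ii) are equivalent for
all $X$ exactly when $m\kappa\le k<\ell m\kappa$. Conditions (i) and (iii) are
equivalent for all $X$ exactly when $B(n,q)\le k<\ell m\kappa$. The second
range is empty exactly for $n=2,3,4,8$.
\end{ex}

\begin{ex}
For $\HH=\I$, the restriction to prime power degrees is necessary. Suppose
$r>1$ is not divisible by $p$ and is not a prime power. Twist a power of an
elliptic curve with good reduction by $\Z[\zeta_r]$, as above. The result has
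good reduction over the extension of degree $r$. But $\zeta_r-1$ is a unit, so
$h_n=\infty$ on its isogeny class for every $n$.
\end{ex}

\begin{ex}
If $F$ is not henselian, the isogeny cannot always be defined over $F$. Take
$F=\Q$, $v=23$, $n=4$, and $q=k=2$. The splitting field of $x^3-x-1$ has group
$S_3$, and the inertia at $23$ is generated by a transposition. Let $M$ be the
lattice of vectors in $\Z^3$ with sum zero. Let $E$ have good reduction at
$23$, and let $X$ be the twist of $E^2$ by $M$. Then $X$ has good reduction
over $\Q(\sqrt{-23})$ above $23$.

The conjugates of $\I$ generate a group which acts on $T_2(E)\otimes M$ as
$1\otimes S_3$, and $\Z_2[S_3]$ maps onto $\mathrm{End}(M\otimes\Z_2)$. So
every Galois-stable lattice in $V_2(X)$ is, as an $S_3$-module, a sum of
copies of $M\otimes\Z_2$. A transposition $\gamma$ interchanges the two vectors
of a basis of $M$, so $(\gamma-1)^2=2(1-\gamma)$ is nonzero modulo $4$. Hence
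$h_4(Y)>2$ for every $Y$ isogenous to $X$ over $\Q$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{SGA} A.\ Grothendieck, \emph{Mod\`eles de N\'eron et monodromie},
Expos\'e IX in SGA 7 I, Lecture Notes in Math.\ 288, Springer, 1972.

\bibitem{Mumford} D.\ Mumford, \emph{Abelian varieties}, 2nd ed., Oxford Univ.\
Press, 1974.

\bibitem{Rosenbrock} H.\ H.\ Rosenbrock, \emph{State-space and multivariable
theory}, Nelson, London, 1970.

\bibitem{Rybakov} S.\ Rybakov, \emph{Finite group subschemes of abelian
varieties over finite fields}, arXiv:1006.5959.

\bibitem{semistab} A.\ Silverberg and Yu.\ G.\ Zarhin, \emph{Semistable
reduction and torsion subgroups of abelian varieties}, Ann.\ Inst.\ Fourier
\textbf{45} (1995), 403--420.

\bibitem{serrelem} A.\ Silverberg and Yu.\ G.\ Zarhin, \emph{Variations on a
theme of Minkowski and Serre}, J.\ Pure Appl.\ Algebra \textbf{111} (1996),
285--302.

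\bibitem{degree} A.\ Silverberg and Yu.\ G.\ Zarhin, \emph{Semistable reduction
of abelian varieties over extensions of small degree}, J.\ Pure Appl.\ Algebra
\textbf{132} (1998), 179--193; arXiv:alg-geom/9702004.

\bibitem{dpp} A.\ Silverberg and Yu.\ G.\ Zarhin, \emph{Reduction of abelian
varieties}, in The arithmetic and geometry of algebraic cycles (Banff, 1998),
Kluwer, 2000; arXiv:alg-geom/9602014.

\bibitem{etale} A.\ Silverberg and Yu.\ G.\ Zarhin, \emph{\'Etale cohomology
and reduction of abelian varieties}, Bull.\ Soc.\ Math.\ France \textbf{129}
(2001); arXiv:math/9808125.

\bibitem{Sun} Z.-W.\ Sun, \emph{Polynomial extension of Fleck's congruence},
Acta Arith.\ \textbf{122} (2006), 91--100.

\end{thebibliography}

\end{document}
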